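\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theoi}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dz}{\mathcal{D}\langle z\rangle}
\newcommand{\B}{\mathcal{B}}
\newcommand{\DN}{\mathcal{N}}
\newcommand{\UV}{\mathcal{U}_V}
\newcommand{\EV}{\mathcal{E}_V}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Vb}{\overline{V}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Normal forms and Bernstein--Sato polynomials]{Normal forms and the existence of Bernstein--Sato polynomials for several analytic functions}
\author{Claude}
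\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahloul's proof of the existence of Bernstein--Sato polynomials for $p$ analytic functions rests on a theorem about $V$-filtrations on the cones of the analytic Gr\"obner fan. We obtain that theorem from a single division. We also give a short proof of his explicit bound for the saturated filtration, and extend the bound from $p=2$ to all $p$.
\end{abstract}

\maketitle

\section*{Introduction and statement of the main results}

Let $f_1,\dots,f_p$ be nonzero germs in $\C\{x\}=\C\{x_1,\dots,x_n\}$, let $v\in\N^p$, and write $\D_n=\C\{x\}[\partial_x]$ and $f^s=f_1^{s_1}\cdots f_p^{s_p}$. The Bernstein--Sato ideal $\B^v(f)$ consists of the $b\in\C[s_1,\dots,s_p]$ such that
\[ b(s)f^s\in\D_n[s]f^{s+v}. \]
For one function this ideal is nonzero by the work of Bernstein \cite{Be} and Bj\"ork \cite{Bj}, and Kashiwara \cite{Ka} proved that its zeros are rational. For several analytic functions the theorem is due to Sabbah \cite{Sa1,Sa2}, with rationality supplied by Gyoja \cite{Gy}. One step of Sabbah's proof used an ``adapted fan'' whose construction was incomplete. Bahloul \cite{Ba1} repaired that step with the analytic Gr\"obner fan of Assi, Castro-Jim\'enez and Granger \cite{ACG}. Castro-Jim\'enez and Granger \cite{CG} then showed, by a flatness argument, that this fan is adapted. For later developments in the holonomic case see \cite{Mai,DY}.

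This note simplifies the proofs of the two theorems of \cite{Ba1}. We first introduce the filtrations involved and explain their role.

Let $\D=\D_{n+p}$ be the ring of differential operators with coefficients in $\C\{x,t\}$, where $t=(t_1,\dots,t_p)$. The \emph{weight} of $x^\alpha t^\mu\partial_x^\beta\partial_t^\nu$ is $\nu-\mu\in\Z^p$. For $w\in\Z^p$, let $V_w(\D)$ be the set of operators all of whose weights are $\le w$ componentwise. Let $\UV\simeq\R_{\ge0}^p$ be the set of linear forms on weights with nonnegative coefficients, and let $V_1,\dots,V_p$ be the coordinate forms.

Let $I\subset\D$ be any left ideal, $M=\D/I$, and $\delta$ the class of $1$. If $\sigma\subset\UV$ is a rational polyhedral cone, $\LL(\sigma)$ denotes the set of primitive generators of the edges of its closure $\bar\sigma$. Put $V_w(M)=V_w(\D)\delta$ and, for $L\in\UV$,
\begin{gather*}
V^L_k(M)=\sum_{L(u)\le k}V_u(M),\qquad
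\Vb_w(M)=\bigcap_{L\in\UV}V^L_{L(w)}(M),\\
{}^\sigma V_w(M)=\sum_{u\,:\ L(u)\le L(w)\ \forall L\in\LL(\sigma)}V_u(M).
\end{gather*}

For the application, we may discard those $f_j$ that are units and assume $f(0)=0$. Following Malgrange \cite{Mal}, $\D$ acts on $\C\{x\}[1/(f_1\cdots f_p),s]f^s$, with $t_j$ acting as the shift $s_j\mapsto s_j+1$ and with $s_j=-\partial_{t_j}t_j$. One takes for $I$ the annihilator of $f^s$. Sabbah's argument has two steps.

\smallskip
\noindent\textbf{Step 1} (\cite[Th.~3.1.1]{Sa1}, \cite{Gy})\textbf{.}
\emph{For this ideal and each nonzero $L\in\N^p$, there is a nonzero polynomial $b_L$ in one variable, with roots in $\Q_{<0}$, such that $b_L(L(s)-k)\,V^L_k(M)\subset V^L_{k-1}(M)$ for all $k\in\Z$.}

\smallskip
\noindent\textbf{Step 2.} One shows that finitely many forms $L$ determine $\Vb(M)$, and that $\Vb(M)$ differs from $V(M)$ by a bounded shift.

\smallskip
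As in \cite{Ba1}, Step 1 is quoted and the subject is Step 2, which holds for an arbitrary $I$. Let $\EV$ be the Gr\"obner fan of the homogenized ideal $h(I)$, restricted to $\UV$ (see \S\ref{ss:fan}), and let $\LL(\EV)$ be the union of the $\LL(\sigma)$ for $\sigma\in\EV$. The main theorem of \cite{Ba1} is the following.

\begin{theoi}\label{th1}
For every cone $\sigma$ of $\EV$ and every $w\in\Z^p$,
\[ {}^\sigma V_w(M)=\bigcap_{L\in\LL(\sigma)}V^L_{L(w)}(M). \]
\end{theoi}

The left side lies in $V^L_{L(w)}(M)$ for every $L\in\bar\sigma$, and the cones cover $\UV$. Hence
\begin{equation}\label{eq:finite}
\Vb_w(M)=\bigcap_{L\in\LL(\EV)}V^L_{L(w)}(M).
\end{equation}

\begin{theoi}\label{th2}
For every $p\ge1$ there is $\kappa\in\N^p$, read off from the standard bases of $p-1$ explicitly given ideals, such that
\[ \Vb_w(M)\subset V_{w+\kappa}(M)\qquad\text{for all }w\in\Z^p. \]
For $p=2$ it is the vector $(\kappa^1,0)$ of \cite[Th.~2 bis]{Ba1}.
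\end{theoi}

For $p\ge3$, the existence of some $\kappa$ is deduced in \cite{Ba1} from Sabbah's proof that $\Vb(M)$ is a good filtration. Its construction is left open there and in \cite{Ba2}. We do not use Sabbah's goodness argument.

\begin{cor*}
For $I$ the annihilator of $f^s$, the ideal $\B^v(f)$ contains
\[ b(s)=\prod_{L\in\LL(\EV)}\ \prod_{0\le k<L(v+\kappa)}b_L\bigl(L(s)+k\bigr). \]
\end{cor*}

\begin{proof}
The $s_j$ commute and preserve each $V^L_k(M)$. So Step 1 gives $b(s)\delta\in V^L_{-L(v+\kappa)}(M)$ for all $L\in\LL(\EV)$. By \eqref{eq:finite} and Theorem~\ref{th2}, $b(s)\delta\in V_{-v}(M)$. An element of $V_{-v}(\D)$ is a finite sum of operators $\partial_x^\beta\,\partial_t^\nu t^{\nu}\,t^v g(x,t)$. Here $\partial_t^\nu t^\nu\in\C[s]$ and $t^vg(x,t)f^s=g(x,f(x))f^{s+v}$, so $V_{-v}(M)\subset\D_n[s]f^{s+v}$.
\end{proof}

In \cite{Ba1}, Theorem~\ref{th1} is proved by constructing an auxiliary monomial order for each edge of $\sigma$, showing through a calculation with principal symbols that one $L$-order can be lowered without raising the others, and iterating this for each edge in turn. We observe instead that one representative, the normal form, minimizes all the $L$-orders at once. The auxiliary orders, the lowering lemma and the iteration all disappear. Our only inputs are Dickson's lemma and the two theorems of \cite{ACG} on which \cite{Ba1} also rests.

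For polynomial rings it is a familiar fact that normal forms minimize weights; see Kaveh and Manon \cite[\S3]{KM}. Here it is applied to operators of a fixed degree, and continuity carries it to the boundary of the cone. In Theorem~\ref{th2}, the first coordinate of $\kappa$ and the idea of crossing the fan starting from $V_1$ are Bahloul's. What we add is a one-step crossing of each cone and an induction on $p$, which uses the usual Rees construction (compare \cite{Sa1,CG}).

Section~\ref{s1} states what we need from \cite{ACG}. Theorem~\ref{th1} is proved in Section~\ref{s2} and Theorem~\ref{th2} in Section~\ref{s3}.

\section{Background and preparatory results}\label{s1}

\subsection{Homogenization}
The ring $\Dz$ is generated over $\C\{x,t\}$ by commuting symbols $\partial_x,\partial_t$ and a central variable $z$, with $[\partial,g]=\partial(g)z$ for each derivation symbol $\partial$ and each $g\in\C\{x,t\}$. It is graded by the total degree in $\partial_x,\partial_t,z$. Setting $z=1$ is a ring morphism onto $\D$.

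If $P\in\D$ has degree at most $d$ in the derivations, let $h_d(P)$ be obtained by multiplying each term by the power of $z$ that brings its degree to $d$. Then $h_d$ is a linear bijection from these operators onto the homogeneous elements of degree $d$, with inverse $z=1$. Let $h(I)$ be the left ideal generated by all the $h_d(P)$ with $P\in I$. Setting $z=1$ maps $h(I)$ into $I$.

\subsection{Filtrations and division}
The \emph{exponent} of $x^\alpha t^\mu\partial_x^\beta\partial_t^\nu z^k$ is $(\alpha,\mu,\beta,\nu,k)\in\N^N$, where $N=2n+2p+1$. Its weight is again $\nu-\mu$, and a form $L\in\UV$ is evaluated on an exponent through its weight. For $P$ in $\D$ or $\Dz$, let $\DN(P)$ be the set of exponents occurring in $P$, and put $\ord^L(P)=\sup L(\DN(P))$, with $\ord^L(0)=-\infty$. The map $h_d$ preserves $\ord^L$. Leibniz's rule preserves weights, so $\ord^L(PQ)\le\ord^L(P)+\ord^L(Q)$.

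A \emph{representative} of $m\in M$ is an operator $P\in\D$ with $P\delta=m$.

\begin{lem}\label{lem:dickson}
\textup{(a)} For $P\ne0$ the supremum $\ord^L(P)$ is attained, and it is a continuous function of $L\in\UV$.

\textup{(b)} An element lies in $V^L_k(M)$ if and only if it has a representative with $\ord^L\le k$. It lies in ${}^\sigma V_w(M)$ if and only if it has a representative with $\ord^L\le L(w)$ for all $L\in\LL(\sigma)$, equivalently for all $L\in\bar\sigma$.
\end{lem}

\begin{proof}
The weights of $P$ are bounded above in $\Z^p$. By Dickson's lemma, finitely many of them, say $u_1,\dots,u_l$, dominate all the others. Thus $\ord^L(P)=\max_iL(u_i)$, which gives (a). A subseries of a convergent power series converges, so $P\in\D$ can be split as $\sum_i P_i$ with $P_i\in V_{u_i}(\D)$. This gives the ``if'' parts of (b). The converses hold because the forms have nonnegative coefficients.
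\end{proof}

Fix a well-order $<_0$ on the tuples $(\alpha,\mu,\beta,\nu)$, compatible with addition. Given $L\in\UV$, compare exponents of the same degree first by $L$, then by $|\beta|+|\nu|$, and then by the reverse of $<_0$. A nonzero homogeneous $H\in\Dz$ has a largest exponent $\exp_L(H)$, and $L(\exp_L(H))=\ord^L(H)$. Commutation lowers $|\beta|+|\nu|$ without changing the weight, so $\exp_L(HH')=\exp_L(H)+\exp_L(H')$.

We use the division theorem for homogeneous operators only.

\begin{theo}[{\cite[Theorem 7]{ACG}}]\label{th:div}
Let $L\in\UV$, let $Q_1,\dots,Q_r\in\Dz$ be nonzero and homogeneous, and put $e_j=\exp_L(Q_j)$. Every homogeneous $H$ of degree $d$ can be written
\[ H=q_1Q_1+\dots+q_rQ_r+R, \]
with each summand homogeneous of degree $d$, so that the sets $\DN(q_j)+e_j$ are pairwise disjoint and $\DN(R)$ does not meet $\bigcup_j(e_j+\N^N)$.
\end{theo}

\subsection{The Gr\"obner fan}\label{ss:fan}
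The analytic Gr\"obner fan groups linear forms according to the graded ideal of $h(I)$ that they define. Its restriction $\EV$ to $\UV$ has the following properties.

\begin{theo}[\cite{ACG}]\label{th:fan}
$\EV$ is a partition of $\UV$ into finitely many convex rational polyhedral cones, not necessarily closed. For $L$ in a cone $\sigma$, the minimal reduced standard basis $Q_1,\dots,Q_r$ of $h(I)$ and its leading exponents $e_j=\exp_L(Q_j)$ do not depend on $L$.
\end{theo}

We call these $Q_j$ the standard basis of $\sigma$ (for $I=0$ it is empty). All we use about them is that they are homogeneous elements of $h(I)$ and that, with $E_\sigma=\bigcup_j(e_j+\N^N)$,
\begin{equation}\label{eq:sb}
\exp_L(H)\in E_\sigma\quad\text{for all $L\in\sigma$ and all homogeneous $H\in h(I)\smallsetminus\{0\}$.}
\end{equation}

\section{Proof of Theorem \ref{th1}}\label{s2}

\begin{prop}\label{prop:nf}
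Let $\sigma\in\EV$, and let $m\in M$ have a representative $P_0$ of degree at most $d$. Then $m$ has a representative $T$ such that
\[ \ord^L(T)\le\ord^L(P) \]
for every $L\in\bar\sigma$ and every representative $P$ of $m$ of degree at most $d$.
\end{prop}

\begin{proof}
Divide $h_d(P_0)$ by the standard basis of $\sigma$, using any one form in $\sigma$. The remainder $R$ has no exponent in $E_\sigma$, and $T=R|_{z=1}$ represents $m$.

Let $P$ be a representative of degree at most $d$ and put $H=h_d(P)$. Then $R-H$ is a homogeneous element of $h(I)$. If $\ord^L(R)>\ord^L(H)$ for some $L\in\sigma$, then $R-H\neq0$ and $\exp_L(R-H)$ is an exponent of $R$, which contradicts \eqref{eq:sb}. So $\ord^L(T)\le\ord^L(P)$ for $L\in\sigma$, and by continuity for $L\in\bar\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The inclusion $\subset$ holds by definition. Let $m$ lie in the intersection. For each $L\in\LL(\sigma)$ choose a representative $P_L$ with $\ord^L(P_L)\le L(w)$, and apply Proposition~\ref{prop:nf} with $d$ at least the degree of each of these finitely many operators. Then $\ord^L(T)\le L(w)$ for all $L\in\LL(\sigma)$, that is, $m\in{}^\sigma V_w(M)$.
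\end{proof}

\section{Proof of Theorem \ref{th2}}\label{s3}

Define
\[ \kappa_1(I)=\max\bigl(\ord^{V_1}(Q_j)-V_1(e_j)\bigr)\in\N, \]
where $Q_j$ runs through the standard bases of the $p$-dimensional cones of $\EV$, and put $\kappa_1(0)=0$. We first bound the $V_1$-order by means of this number, and then pass to an ideal with one filtration fewer.

\subsection{Bounding the $V_1$-order}
For a cone $\sigma$ with standard basis $Q_1,\dots,Q_r$, put $Q_j^\circ=Q_j|_{z=1}\in I$, and let $a_j\in\Z^p$ be the weight of $e_j$.

\begin{lem}\label{lem:rep}
Every $P\in I$ can be written $P=\sum_jq_jQ_j^\circ$ with $q_j\in\D$ so that, for all $L\in\bar\sigma$,
\[ \ord^L(Q_j^\circ)=L(a_j),\qquad \ord^L(q_j)+L(a_j)\le\ord^L(P). \]
\end{lem}

\begin{proof}
Divide $h_d(P)$ by the $Q_j$, where $d\ge\deg P$. The remainder vanishes by \eqref{eq:sb}. For $L\in\sigma$, the nonzero products $q_jQ_j$ have pairwise distinct leading exponents $\exp_L(q_j)+e_j$, so the largest of these is $\exp_L(h_d(P))$. Setting $z=1$ gives the assertions on $\sigma$, and continuity gives them on $\bar\sigma$.
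\end{proof}

\begin{lem}\label{lem:control}
Let $m\in\Vb_w(M)$. For every $L\in\UV$, the element $m$ has a representative $P$ with
\[ \ord^{V_1}(P)\le w_1+\kappa_1(I)\qquad\text{and}\qquad\ord^L(P)\le L(w). \]
\end{lem}

\begin{proof}
This is clear for $L=V_1$. The closures of the $p$-dimensional cones are convex, finite in number, and cover $\UV$. So the segment $[V_1,L]$ can be cut into finitely many pieces, each lying in one such closure $\bar\sigma$. It therefore suffices to deduce the assertion for $L''$ from the assertion for $L'$, when $L',L''\in\bar\sigma$ and $L'\in[V_1,L'']$.

Let $P$ be a representative that works for $L'$. By Theorem~\ref{th1}, there is a representative $T$ with $\ord^{L'}(T)\le L'(w)$ and $\ord^{L''}(T)\le L''(w)$. Write $P-T=\sum_jq_jQ_j^\circ$ as in Lemma~\ref{lem:rep}. Every weight $u$ of $q_j$ satisfies $L'(u+a_j)\le L'(w)$. As $L'$ is a convex combination of $V_1$ and $L''$, it follows that
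\[ V_1(u+a_j)\le w_1\qquad\text{or}\qquad L''(u+a_j)\le L''(w). \]
Write $q_j=q_j'+q_j''$, where $q_j'$ collects the terms that satisfy the first inequality. The operator
\[ P-\sum_jq_j'Q_j^\circ\;=\;T+\sum_jq_j''Q_j^\circ \]
represents $m$. The left side has $V_1$-order at most $w_1+\kappa_1(I)$, since $\ord^{V_1}(Q_j^\circ)\le V_1(a_j)+\kappa_1(I)$. The right side has $L''$-order at most $L''(w)$, since $\ord^{L''}(Q_j^\circ)=L''(a_j)$.
\end{proof}

For $p=2$, taking $L=V_2$ already proves Theorem~\ref{th2}, with $\kappa=(\kappa_1(I),0)$.

\begin{rem}
This is the constant of \cite{Ba1}. Let $L_1,L_2$ be the edges of a two-dimensional cone, with $L_1$ nearer to $V_1$. In the definition of $\kappa^1$ given there, $V_1(e_j)$ is replaced by the maximum of $V_1$ over those exponents of $Q_j$ that maximize $L_2$. The two numbers agree, because $e_j$ maximizes both $L_1$ and $L_2$ on $\DN(Q_j)$, and $L_1=\lambda V_1+\lambda'L_2$ with $\lambda>0$.
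\end{rem}

\subsection{End of the proof}
Let $p\ge2$. Let $\D'$ be the ring of differential operators with coefficients in $\C\{x,t,y\}$, where $y$ is a new variable. We regard it as $\D_{(n+2)+(p-1)}$, with $(x,t_1,y)$ in the role of $x$ and $(t_2,\dots,t_p)$ in the role of $t$.

For $P\in\D$ and an integer $c\ge\ord^{V_1}(P)$, let $P^{[c]}\in\D'$ be obtained by multiplying each term of weight $u$ by $y^{c-u_1}$. Equivalently, substitute $yt_1$ for $t_1$ and $y^{-1}\partial_{t_1}$ for $\partial_{t_1}$, and multiply by $y^c$. In particular $P^{[c]}Q^{[c']}=(PQ)^{[c+c']}$. Let $I'\subset\D'$ be the left ideal generated by all the $P^{[c]}$ with $P\in I$. It is explicit: by Lemma~\ref{lem:rep}, it is generated by the $(Q_j^\circ)^{[V_1(a_j)]}$ for the standard basis of the cone containing $V_1$. We define $\kappa$ recursively by
\[ \kappa(I)=0\quad(p=1),\qquad \kappa(I)=\bigl(\kappa_1(I),\kappa(I')\bigr)\quad(p\ge2). \]

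We need a map back from $\D'$ to $\D$. Every $G\in\D'$ is uniquely $G_0+\partial_yG_1$ with $G_0$ free of $\partial_y$. Give $y^kx^\alpha t^\mu\partial_x^\beta\partial_t^\nu$ the \emph{level} $k+\nu_1-\mu_1$; levels add under multiplication. The part of $G_0$ of level $c$ has the form $\pi_c(G)^{[c]}$ for a unique $\pi_c(G)\in\D$ of $V_1$-order at most $c$. (Its coefficients converge, as one sees by giving $y$ a small positive value.) The map $\pi_c$ is linear, and it does not increase the $V_j$-order for $j\ge2$. Since $(GP^{[c']})_0=G_0P^{[c']}$, we have $\pi_c(GP^{[c']})=\pi_{c-c'}(G)P$. Hence
\begin{equation}\label{eq:pi}
\pi_c(P^{[c]})=P\qquad\text{and}\qquad\pi_c(I')\subset I.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}]
We prove the inclusion with $\kappa=\kappa(I)$ by induction on $p$, for all $n$ and $I$. For $p=1$ we have $\Vb_w(M)=V_w(M)$.

Let $p\ge2$, $m\in\Vb_w(M)$ and $c=w_1+\kappa_1(I)$. For each nonnegative combination $L$ of $V_2,\dots,V_p$, let $P_L$ be the representative given by Lemma~\ref{lem:control}. Any two of the $P_L$ differ by an element of $I$ of $V_1$-order at most $c$, so all the $P_L^{[c]}$ have the same class $m'$ in $M'=\D'/I'$. Since $\ord^L(P_L^{[c]})\le L(w)$, we have $m'\in\Vb_{(w_2,\dots,w_p)}(M')$. By induction, $m'$ has a representative $G$ with $\ord^{V_j}(G)\le w_j+\kappa_j$ for $j=2,\dots,p$. Then $\pi_c(G)\in V_{w+\kappa}(\D)$. Finally $\pi_c(G)-P_L=\pi_c(G-P_L^{[c]})\in I$ by \eqref{eq:pi}, so $\pi_c(G)$ represents $m$.
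\end{proof}

\end{document}
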